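\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\Uabc}{\mathcal U_{\alpha,\beta,\gamma}}
\newcommand{\Uabcp}{\mathcal U_{\alpha',\beta',\gamma'}}

\title{On Gelaki's Hopf Algebras and a Degree Count\\
for Kaplansky's 10th Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Kaplansky conjectured that the Hopf algebras of a given finite dimension
fall into finitely many isomorphism classes \cite{K}. Counterexamples were
found independently by Andruskiewitsch and Schneider \cite{AS}, by Beattie,
D\u asc\u alescu and Gr\"unenfelder \cite{BDG1}, by Gelaki \cite{Ge} and by
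M\"uller \cite{Mu}. Gelaki's theorem concerns a family $\Uabc$ of pointed
Hopf algebras. It says that \emph{if $2<n<N$, $n$ divides $N$, and $k$ is an
infinite field with a primitive $n$th root of unity, then the family has
infinitely many non-isomorphic members of dimension $Nn^2$}. Later, Etingof
and Gelaki obtained counterexamples quickly from the theory of twisted
supergroups \cite{EG}. Those are over $\mathbb C$ and have even dimension,
so they do not give this theorem.

Our aim is an elementary and self-contained proof of Gelaki's theorem. The
work lies in two places: finding a linear basis, and showing that an
isomorphism can only rescale the skew primitive generators $x$ and $y$. The
basis is obtained from Bergman's Diamond Lemma in \cite{Ge}, and from Ore
extensions with a skew derivation in \cite{BDG1,BDG2} (see \cite{HL} for a
recent treatment of these extensions). Either way one has to calculate how
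$y$ moves past a power of $x$. For the isomorphisms, the earlier proofs
determine all the skew primitive elements, by means of the coradical
filtration \cite{AS,Ge} or of the $q$-binomial coefficients in the
comultiplication \cite{BDG2}.

We avoid both calculations. The main observation is that the grouplike
element $b$ attached to $x$ and $y$ has order at least $2n$, while the basis
monomials have degree at most $2n-2$. So $b^d$ determines the degree $d$, and
$x$ and $y$ can be recognized from the two extreme terms of the
comultiplication alone. Nor do we need to know where an isomorphism sends
$b$, since there are only finitely many possibilities. As for the basis, a
single substitution $y=hx^{-1}$ in a skew group ring shows both that the
ordered monomials are independent and that $x^n$ and $y^n$ are central.

The family and its invariant $\alpha\beta/\gamma^n$ are Gelaki's. The
rescaling strategy is common to \cite{AS,BDG1,Ge}, and passing to a quotient
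of an infinite dimensional Hopf algebra with a known basis is the method of
\cite{BDG1,BDG2}. The substitution is the standard embedding of a generalized
Weyl algebra in a skew Laurent ring; see \cite{B,J}. The grading of the
monomials by grouplike elements is also known \cite[1.1]{CK}, and I recall
its use in \cite{BDG2}; my account of \cite{BDG1,BDG2} is from memory. I do
not know of an earlier proof in which the bound on the degree replaces the
determination of the skew primitive elements.

Section 1 fixes notation and recalls the family. In Section 2 we find the
basis in {\bf Proposition \ref{basis}} and carry out the degree count in
{\bf Proposition \ref{count}}. Gelaki's theorem follows in
{\bf Theorem \ref{main}} and {\bf Corollary \ref{kap}}. Two closing remarks,
on which the theorem does not depend, recover the exact isomorphism criterion
and unimodularity.

\section{Preliminaries}

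The ground field $k$ has arbitrary characteristic. For grouplike elements
$g,g'$ of a Hopf algebra, put
\[
P_{g,g'}=\{z\mid \Delta(z)=z\ot g+g'\ot z\}.
\]
This space contains $g-g'$, and its elements are called skew primitive. They
satisfy $\varepsilon(z)=0$ and $S(z)=-g'^{-1}zg^{-1}$, so an ideal generated
by skew primitive elements is a Hopf ideal. The only other general fact we
use is that distinct grouplike elements are linearly independent.

Both lemmas in this section are well known.

\begin{Lemma}\label{frob}
If $vu=\zeta uv$, where $\zeta\in k$ is a primitive $n$th root of unity, then
$(u+v)^n=u^n+v^n$.
\end{Lemma}

\begin{proof}
We may work in the quantum plane, with basis $\{u^iv^j\}$. Write
$(u+v)^n=\sum_j c_ju^jv^{n-j}$, where $c_0=c_n=1$. This element commutes with
$u+v$, and comparing coefficients of $u^jv^{n+1-j}$ gives
$(1-\zeta^j)c_j=(1-\zeta^{n+1-j})c_{j-1}$. Taking $j=1,\dots,n-1$ in turn, we
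get $c_1=\dots=c_{n-1}=0$.
\end{proof}

From now on we fix integers $2<n<N$ with $n\mid N$, and a primitive $n$th root
of unity $q\in k$. As in \cite[Section 3]{Ge}, we also fix $1\le\nu<N$ with
$\gcd(n,\nu)=1$ and $N\nmid\nu n$. The choice $\nu=1$ is always available. We
abbreviate
\[
b=a^\nu,\qquad \zeta=q^\nu,
\]
so $\zeta$ is again a primitive $n$th root of unity.

Let $\alpha,\beta,\gamma\in k$. Let $U$ be the algebra with generators $a,x,y$
and relations
\begin{equation}\label{rel}
a^N=1,\quad xa=qax,\quad ya=q^{-1}ay,\quad yx-\zeta^{-1}xy=\gamma(b^2-1).
\end{equation}
Gelaki's algebra $\Uabc$ is the quotient of $U$ by the ideal generated by
\[
\xi=x^n-\alpha(b^n-1)\qquad\text{and}\qquad \eta=y^n-\beta(b^n-1).
\]

\begin{Lemma}\label{hopf}
$\Uabc$ is a Hopf algebra in which $a$ is grouplike and $x,y\in P_{b,1}$.
\end{Lemma}

\begin{proof}
This is true of $k\langle a,x,y\rangle/(a^N-1)$, with $S(a)=a^{-1}$,
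$S(x)=-xb^{-1}$ and $S(y)=-yb^{-1}$, since the axioms hold on the generators.
We now divide twice by skew primitive elements. First, $xa-qax$ and
$ya-q^{-1}ay$ lie in $P_{ab,a}$. In the quotient by these elements we have
$xb=\zeta bx$ and $yb=\zeta^{-1}by$. Hence the mixed terms
\[
y\ot(bx-\zeta^{-1}xb)+x\ot(yb-\zeta^{-1}by)
\]
of $\Delta(yx-\zeta^{-1}xy)$ vanish, and
$yx-\zeta^{-1}xy-\gamma(b^2-1)\in P_{b^2,1}$. In the same quotient, Lemma
\ref{frob} applies to the two summands of $\Delta(x)$ and to those of
$\Delta(y)$. Thus $x^n$ and $y^n$, and with them $\xi$ and $\eta$, lie in
$P_{b^n,1}$.
\end{proof}

\section{The Family $\Uabc$}

A \emph{monomial} will mean an expression $a^ix^jy^l$ with $0\le i<N$ and
$j,l\ge0$. Its \emph{degree} is $j+l$. Let $\cB$ be the set of monomials with
$j,l<n$.

\begin{Proposition}\label{basis}
$\cB$ is a basis of $\Uabc$. In particular $\dim\Uabc=Nn^2$.
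\end{Proposition}

\begin{proof}
The commutative algebra $R=k[a,w]/(a^N-1)$ has an automorphism $\sigma$ of
order $n$, given by $\sigma(a)=qa$ and $\sigma(w)=\zeta w$. Form the skew
group ring $T=\bigoplus_{j\in\mathbb Z}Rx^j$, in which $xr=\sigma(r)x$ for
$r\in R$. In $T$ put
\[
y=hx^{-1},\qquad\text{where}\quad h=w+\frac{\gamma}{1-\zeta}\,(b^2+\zeta).
\]
Then $ya=q^{-1}ay$ and
$yx-\zeta^{-1}xy=h-\zeta^{-1}\sigma(h)=\gamma(b^2-1)$. So the relations
(\ref{rel}) hold, and we have an algebra map $U\to T$.

By (\ref{rel}), the monomials span $U$. In the image of $a^ix^jy^l$, the term
of highest degree in $w$ is a non-zero scalar multiple of $a^iw^lx^{j-l}$.
These terms are linearly independent, hence so are the images. Therefore the
monomials form a basis of $U$, and $U$ embeds in $T$.

The elements $x^{\pm n}$ and the $\sigma$-invariant elements of $R$ are
central in $T$. Hence $b^n$, $x^n$ and
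\[
y^n=h\,\sigma^{-1}(h)\cdots\sigma^{-(n-1)}(h)\,x^{-n}
\]
are central, and so are $\xi$ and $\eta$. For $m=a^ix^jy^l\in\cB$ and
$s,t\ge0$, the element $m\xi^s\eta^t$ equals $a^ix^{j+ns}y^{l+nt}$ plus a
combination of monomials of lower degree. So these elements form another
basis of $U$. Those with $s+t>0$ span the ideal $U\xi+U\eta$, and the
remaining ones give a basis of the quotient.
\end{proof}

In particular $a$ has order $N$. If $b^d=1$, then $N\mid\nu d$ and so
$n\mid d$. Since $b^n\ne1$ by hypothesis, the order of $b$ is at least $2n$.
Thus
\begin{equation}\label{distinct}
1,\ b,\ \dots,\ b^{2n-2}\quad\text{are distinct.}
\end{equation}

Let $m=a^ix^jy^l\in\cB$ have degree $d>0$, and multiply out
\[
\Delta(m)=(a^i\ot a^i)(x\ot b+1\ot x)^j(y\ot b+1\ot y)^l.
\]
In each tensor factor of each term, the $x$'s precede the $y$'s and there are
fewer than $n$ of either. Moving the $b$'s to the left therefore turns the
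factor into a scalar multiple of an element of $\cB$. Hence
\begin{equation}\label{ends}
\Delta(m)=m\ot a^ib^d+a^i\ot m+\cdots,
\end{equation}
where the dots stand for a combination of tensors $m'\ot m''$ in which
$m',m''\in\cB$ have positive degrees with sum $d$. Their coefficients will not
matter.

\begin{Proposition}\label{count}
\leavevmode
\begin{enumerate}
\item $\Uabc$ is pointed, and its grouplike elements are the $N$ powers of $a$.
\item Let $z\in P_{b,1}$. If $zb=\zeta bz$ then $z\in kx$, and if
$zb=\zeta^{-1}bz$ then $z\in ky$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Let $z\neq0$ lie in a subcoalgebra $C$. Choose $m=a^ix^jy^l\in\cB$ of
largest degree among the monomials occurring in $z$, and let $m^*$ be its
coordinate functional. By (\ref{ends}), the element
$(m^*\ot\mathrm{id})\Delta(z)$ of $C$ equals $m^*(z)\,a^ib^{j+l}$; this is
also clear if $m$ has degree $0$. So every non-zero subcoalgebra contains a
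power of $a$, which gives both assertions.

2. Suppose $zb=\zeta^{\pm1}bz$, and let $m=a^ix^jy^l\in\cB$ occur in $z$. Every
monomial is an eigenvector for conjugation by $b$, and
$b^{-1}mb=\zeta^{j-l}m$. Hence $\zeta^{j-l}=\zeta^{\pm1}$, and in particular
$d=j+l>0$.

By (\ref{ends}), the tensors $a^i\ot m$ and $m\ot a^ib^d$ occur in
$\Delta(z)$, since no other monomial contributes to them. But
$\Delta(z)=z\ot b+1\ot z$, and $m$ is neither $1$ nor $b$. Therefore $a^i=1$
and $b^d=b$. As $d\le2n-2$, (\ref{distinct}) forces $d=1$. So $m$ is $x$ or
$y$. Since $n>2$ we have $\zeta\ne\zeta^{-1}$, and the equation
$\zeta^{j-l}=\zeta^{\pm1}$ gives $m=x$ for the upper sign and $m=y$ for the
lower one.
\end{proof}

\begin{Theorem}\label{main}
Among the Hopf algebras $\Uabc$ with $\gamma\ne0$ that are isomorphic to a
given Hopf algebra $H$, the quantity $\alpha\beta/\gamma^n$ takes at most $N$
values.
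\end{Theorem}

\begin{proof}
Consider first an isomorphism $f:\Uabc\to\Uabcp$ with $f(b)=b$. By Proposition
\ref{count}(2), $f(x)=\lambda x$ and $f(y)=\mu y$ for some
$\lambda,\mu\in k^*$. Apply $f$ to the relations for $x^n$, $y^n$ and
$yx-\zeta^{-1}xy$. Since $b^n\ne1$ and $b^2\ne1$, we obtain
\begin{equation}\label{scale}
\alpha=\lambda^n\alpha',\qquad \beta=\mu^n\beta',\qquad
\gamma=\lambda\mu\gamma'.
\end{equation}
Hence $\alpha\beta/\gamma^n=\alpha'\beta'/\gamma'^n$.

Now, for each $\Uabc$ isomorphic to $H$, choose an isomorphism onto $H$ and
record the image of $b$. It is one of the $N$ grouplike elements of $H$. Two
members of the family with the same record are related by an isomorphism that
sends $b$ to $b$, so they have the same value of $\alpha\beta/\gamma^n$.
\end{proof}

\begin{Corollary}\label{kap}
Let $2<n<N$ with $n\mid N$, and let $k$ be an infinite field with a primitive
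$n$th root of unity. Then the pointed Hopf algebras $\Uabc$ with
$\alpha,\beta,\gamma\in k^*$ all have dimension $Nn^2$, and they fall into
infinitely many isomorphism classes. In particular, Kaplansky's 10th
conjecture fails over $k$.
\end{Corollary}

\begin{proof}
Propositions \ref{basis} and \ref{count}(1) give the dimension and
pointedness. By Theorem \ref{main}, an isomorphism class contains
$\cU_{\alpha,1,1}$ for at most $N$ of the infinitely many $\alpha\in k^*$.
\end{proof}

This completes the proof of Gelaki's theorem. It does not require a primitive
$N$th root of unity, and the characteristic of $k$ may divide $N$. We end with
two further properties of the family from \cite[Proposition 3.2]{Ge}.

\begin{Remark}
One coefficient among the dots in (\ref{ends}) suffices for the exact
classification. Let $f:\Uabc\to\Uabcp$ be any isomorphism. Then $g=f(b)$ is a
power of $a$, and $z=f(x)\in P_{g,1}$ does not commute with it. So some
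$m=a^ix^jy^l\in\cB$ of degree $d>0$ occurs in $z$, and (\ref{ends}) gives
$a^i=1$ and $g=b^d$ as before.

If $j>0$, the tensor $x\ot bx^{j-1}y^l$ occurs in $\Delta(m)$ with coefficient
$1+\zeta+\dots+\zeta^{j-1}\ne0$, and it arises from no other element of $\cB$.
It therefore occurs in $z\ot g+1\ot z$, which forces $d=1$. If $j=0$, use
$y\ot by^{l-1}$ and $\zeta^{-1}$ instead. Thus $f(b)=b$, and (\ref{scale})
holds. Conversely, any solution $\lambda,\mu\in k^*$ of (\ref{scale}) defines
an isomorphism $a\mapsto a$, $x\mapsto\lambda x$, $y\mapsto\mu y$. When $k$ is
algebraically closed and all six parameters are non-zero, a solution exists
exactly when $\alpha\beta/\gamma^n=\alpha'\beta'/\gamma'^n$.
\end{Remark}

\begin{Remark}
$\Uabc$ is unimodular. Put $e=\sum_{i=0}^{N-1}a^i$ and
\[
\Lambda=e\,x^{n-1}y^{n-1}=x^{n-1}y^{n-1}e,
\]
which is non-zero by Proposition \ref{basis}. Clearly
$a\Lambda=\Lambda a=\Lambda$. The central elements $x^n$ and $y^n$ annihilate
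$e$, so $x\Lambda=0$. In $T$ we have
\[
yx^{n-1}-\zeta x^{n-1}y=x^{n-1}(xy-\zeta yx)x^{-1}
=-\zeta\gamma\,x^{n-2}(\zeta^2b^2-1).
\]
The two outer expressions are then equal in $U$, and hence in $\Uabc$. So
\[
y\Lambda=\zeta x^{n-1}y^ne-\zeta\gamma\,x^{n-2}y^{n-1}(b^2-1)e=0.
\]
Finally, fixing $a$ and exchanging $x$ with $y$ defines an algebra
anti-isomorphism $\cU_{\beta,\alpha,\gamma}\to\Uabc$ that takes $\Lambda$ to
$\Lambda$. Hence $\Lambda x=\Lambda y=0$ as well, and $\Lambda$ is a two-sided
integral.
\end{Remark}

\end{document}
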